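\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\hol}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Noether inequality]{A short proof of the Noether inequality for smooth minimal 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp inequality
$$K_X^3\ge \frac{2}{3}(2p_g(X)-5)$$
of Catanese, Chen and Zhang for smooth minimal 3-folds of general type. It rests on adjunction to a single component of a canonical divisor, and it also covers Gorenstein minimal 3-folds.
\end{abstract}

\maketitle

\section{\bf Introduction}

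Minimal surfaces of general type satisfy Noether's inequality $K^2\ge 2p_g-4$. The following question goes back to the 1980's.

\begin{question}(M. Reid) Which lower bound for $K^3$ in terms of $p_g$ plays the same role for 3-folds?
\end{question}

The answer is $K^3\ge \frac43p_g-\frac{10}{3}$, and it was reached in several steps.

\begin{itemize}
\item M. Kobayashi (1992, \cite{Kob}) treated generically finite canonical maps and constructed infinitely many examples with equality.

\item M. Chen (2004, \cite{Ch1,Ch2}) proved the inequality for smooth minimal 3-folds which are not canonically fibred by surfaces with $(K^2,p_g)=(1,2)$, and for smooth 3-folds with ample canonical class. Pencils of $(1,1)$-surfaces required a study of the bicanonical map, and fibrations in curves of genus 2 a special resolution of the base locus.

\item F. Catanese, M. Chen and D.-Q. Zhang (2006, \cite{CCZ}) completed the smooth minimal case, by a case-by-case analysis of the singular canonical curves on $(1,2)$-surfaces.

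\item J. A. Chen and M. Chen (2015, \cite{CC}) extended this to Gorenstein minimal 3-folds, using explicit resolutions of terminal singularities.

\item J. A. Chen, M. Chen and C. Jiang (2020, \cite{CCJ}) removed the Gorenstein hypothesis except for $5\le p_g\le 10$. Their method, which uses Kawamata's extension theorem and weak positivity of direct images, also gives new proofs of the main steps of \cite{CCZ} and \cite{CC}.

\item M. Chen, Y. Hu and C. Jiang (2024, \cite{CHJ}) settled the remaining cases, combining a relative minimal model program with the analysis of $(1,2)$-surfaces in \cite{CCZ}.
\end{itemize}

The purpose of this note is to give a short proof of the main theorem of \cite{CCZ}, and of its extension in \cite{CC}, which uses none of the inequalities in the papers above.

\begin{thm}\label{main}
Let $X$ be a complex projective 3-fold with $K_X$ nef and big. Assume that $X$ is smooth or, more generally, Gorenstein with canonical singularities. Then
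$$K_X^3\ge \frac{2}{3}(2p_g(X)-5).$$
\end{thm}

\begin{rem}
The bound is sharp. The double cover of $\PP^3$ branched along a smooth surface of degree $10$ has $K^3=2$ and $p_g=4$, and the smooth examples in \cite[Proposition 3.2]{Kob} give equality for $p_g=7,10,13,\dots$
\end{rem}

The proof also recovers a known description of 3-folds close to equality.

\begin{cor}\label{cor}
Let $X$ be as in Theorem \ref{main}. If $p_g(X)\ge 6$ and $K_X^3<\frac43p_g(X)-2$, then $X$ is canonically fibred by curves of genus $2$.
\end{cor}

The difficult case has always been that of a canonical pencil, $K_X\equiv aF+Z$, where earlier proofs depend on the geometry of the moving surface $F$. We work instead on the fixed part $Z$. Unless the inequality is immediate, $Z$ has a component $D$ with $K_X\cdot F\cdot D=1$. The sectional genus of $(D,K_X|_D)$ is non-negative, and this alone gives $K_X^2\cdot D\ge \frac13(a-2)$, which is enough. In particular, surfaces of type $(1,1)$ and $(1,2)$ play no role. We have not found this argument in the literature.

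The other ingredients are not new. Lemma \ref{adj} is standard subadjunction, and the non-negativity of the sectional genus is classical (see \cite{Fuj}). The final computation in Theorem \ref{surf} is that of M. Chen \cite[Theorem 4.3]{Ch1}; see also \cite[Theorem 3.1]{CC} and \cite[Proposition 2.9]{CCJ}. We carry it out on the minimal resolution of a normal surface, so that no special resolution of $X$ and no extension theorem is needed. A similar effect is obtained in \cite[Proposition 3.1]{CHJ} through the minimal model program.

Besides basic facts on curves and surfaces, the proof for smooth $X$ uses two general theorems. A nef and big canonical divisor is semiample \cite[Theorem 3.3]{KM}, and $H^i(S,K_S+L)=0$ for $i>0$ when $L$ is a nef and big divisor on a smooth projective surface $S$ \cite[Theorem 2.64]{KM}.

\begin{setup}\label{setup}{\bf The set up.}
If $X$ is singular, then by \cite{Reid} and \cite[Corollary 4.5, Lemma 5.1]{Kaw} it has a crepant projective birational model with locally factorial terminal singularities. We replace $X$ by this model, which changes neither $K^3$ nor $p_g$. Thus, whether $X$ is smooth or not, it is Gorenstein and all its divisors are Cartier.

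Put $K:=K_X$ and $p_g:=p_g(X)$. Since $K^3$ is a positive integer, Theorem \ref{main} is trivial for $p_g\le 3$. \emph{We assume from now on that $p_g\ge 4$.} Write
$$|K|=|M|+Z,$$
where $Z$ is the fixed part and $M$ is a general member of the movable part. Let $\pi:X'\to X$ be any resolution on which the movable part $|M'|$ of $|\pi^*K|$ is base point free, so that $M=\pi_*M'$. Let $f:X'\to B$ be the Stein factorization of the morphism defined by $|M'|$, and set $d:=\dim B$. We say that $X$ is \emph{canonically fibred by curves of genus $g$} if $d=2$ and the general fibre of $f$ has genus $g$.
\end{setup}

\noindent{\bf Notation.} Linear and numerical equivalence are written $\sim$ and $\equiv$. Divisors have integer coefficients, so their intersection numbers are integers.

\section{\bf Reduction to one component of a canonical divisor}

\begin{setup}\label{pos}{\bf Positivity and adjunction.}
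As $K$ is nef, we have $K^2\cdot D\ge0$ for every effective divisor $D$, and $K\cdot D\cdot D'\ge 0$ whenever $D$ and $D'$ are effective with no common component.

Let $D\subset X$ be a prime divisor, $\nu:\overline D\to D$ its normalization, and $\mu:S\to\overline D$ the minimal resolution of singularities. Put
$$\rho:=\nu\circ\mu,\qquad L:=\rho^*K.$$
We call $(S,L)$ \emph{the pair attached to $D$}. The divisor $L$ is semiample, and $L^2=K^2\cdot D$.
\end{setup}

\begin{lem}\label{adj}
We have $\rho^*(K+D)\sim K_S+\Delta$ with $\Delta\ge 0$.
\end{lem}

\begin{proof}
Adjunction gives $\omega_D=\hol_D(K+D)$. Duality for the finite map $\nu$ gives $\omega_{\overline D}=\mathfrak c\cdot\nu^*\omega_D\subseteq\nu^*\omega_D$, where $\mathfrak c$ is the conductor ideal. Hence $\rho^*(K+D)\sim K_S+\Delta-N$, where $\Delta$ and $N$ are effective with no common component and $N$ is $\mu$-exceptional. Intersecting with $N$, we get
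$$N^2=K_S\cdot N+\Delta\cdot N\ge 0,$$
because $\mu$ is minimal. The intersection form on exceptional curves is negative definite, so $N=0$.
\end{proof}

\begin{setup}\label{fixed}{\bf The case $d=1$: a fixed component.}
Here $M'$ is the pull-back of a divisor on the curve $B$ with $p_g$ independent sections, hence of degree $a\ge p_g-1\ge 3$. Let $F\subset X$ be the image of a general fibre of $f$. Then
$$K\equiv aF+Z.$$
Since $K$ is nef and big and the surfaces $F$ cover $X$, we have $K^2\cdot F>0$. If $K^2\cdot F\ge2$, then
\begin{equation}\label{easy}
K^3\ge 2a.
\end{equation}

Suppose instead that
$$1=K^2\cdot F=a\,K\cdot F^2+K\cdot F\cdot Z.$$
As $F$ moves, \ref{pos} shows that $K\cdot F^2\ge 0$, and that $K\cdot F\cdot Z_i\ge0$ for every component $Z_i$ of $Z$. These numbers are integers and $a>1$. Therefore $K\cdot F^2=0$, and we can write
$$Z=D+Z',\qquad K\cdot F\cdot D=1,$$
where $Z'\ge0$ and $D$ is a prime divisor which is not a component of $Z'$. Let $(S,L)$ be the pair attached to $D$. Then
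\begin{equation}\label{vol1}
L\cdot\rho^*F=1,\qquad K^3=a+K^2\cdot D+K^2\cdot Z'\ge a+L^2.
\end{equation}
Since $K+D\equiv 2K-aF-Z'$, Lemma \ref{adj} gives
$$L\cdot K_S\le K\cdot(2K-aF-Z')\cdot D\le 2L^2-a,$$
that is,
\begin{equation}\label{key}
3L^2\ge a+L\cdot(K_S+L).
\end{equation}
\end{setup}

\begin{setup}\label{moving}{\bf The case $d\ge2$: the moving component.}
By Bertini's theorem $M'$ is smooth and irreducible, so $M$ is a prime divisor. Let $(S,L)$ be the pair attached to $M$. The big divisor $K_{X'}+M'$ has big restriction to the general member $M'$. Thus $M'$ is of general type, and so is the birationally equivalent surface $S$.

The divisor $R:=\Delta+\rho^*Z$ is effective, by Lemma \ref{adj} and because $M$ is not a component of $Z$. The kernel of $H^0(X,K)\to H^0(S,L)$ is $H^0(X,Z)$, which has dimension one. From $K\sim M+Z$ we therefore obtain
\begin{equation}\label{vol2}
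2L\sim K_S+R,\qquad h^0(S,L)\ge p_g-1,\qquad K^3\ge L^2.
\end{equation}
\end{setup}

\begin{setup}{\bf Two problems on surfaces.}
It remains to find a lower bound for $L\cdot(K_S+L)$ in \ref{fixed}, and a lower bound for $L^2$ in terms of $h^0(S,L)$ in \ref{moving}.
\end{setup}

\section{\bf The two problems on surfaces}

In this section $S$ is any smooth complex projective surface.

\begin{lem}\label{genus}
Let $L$ be a semiample divisor on $S$ such that $L\cdot C=1$ for some divisor $C$. Then $L\cdot(K_S+L)\ge-2$.
\end{lem}

\begin{proof}
If $p_g(S)>0$, then $L\cdot K_S\ge0$ and the claim is clear. So assume $p_g(S)=0$, whence $\chi(\hol_S)\le1$. If $L^2>0$, vanishing and Riemann--Roch give
$$0\le h^0(K_S+L)=\chi(\hol_S)+\tfrac12L\cdot(K_S+L)\le 1+\tfrac12L\cdot(K_S+L).$$
If $L^2=0$, then a multiple of $L$ defines a fibration onto a curve, since $L\not\equiv0$. Thus $L\equiv\lambda\Gamma$ for a smooth connected fibre $\Gamma$ and a rational number $\lambda>0$. From $\lambda\,\Gamma\cdot C=1$ we get $\lambda\le1$, and so
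$$L\cdot(K_S+L)=\lambda(2g(\Gamma)-2)\ge-2.$$
\end{proof}

\begin{thm}\label{surf}
Assume that $S$ is of general type. Let $L$ be a nef divisor with $n:=h^0(S,L)\ge3$ and $2L\sim K_S+R$, where $R\ge0$. Then one of the following holds:
\begin{itemize}
\item[(i)] $L^2\ge 2n-4$;
\item[(ii)] $|L|$ is composed with a pencil of curves of genus $2$, and $L^2\ge\frac43n-2$.
\end{itemize}
\end{thm}

\begin{proof}
On a surface of general type the canonical class is big, so it has positive degree on every curve which is nef as a divisor.

1) Suppose that $|L|$ maps $S$ onto a surface. We use the classical argument for Noether's inequality. Take a composition of blow-ups $\sigma:S'\to S$ such that the movable part $|H|$ of $|\sigma^*L|$ is base point free, and choose $H$ smooth and irreducible. As $K_{S'}\cdot H>0$, we have $0<H^2<2g(H)-2$. Clifford's theorem (or Riemann--Roch, if $\hol_H(H)$ is non-special) gives
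$$n-1\le h^0(\hol_H(H))\le\tfrac12H^2+1.$$
Hence $L^2\ge\sigma^*L\cdot H\ge H^2\ge2n-4$.

2) Otherwise $|L|$ is composed with a pencil. Let $C$ be a general irreducible member of the pencil and $E$ the fixed part of $|L|$. Then $C$ is nef and
$$L\equiv aC+E,\qquad a\ge n-1\ge2.$$
Moreover
\begin{equation}\label{KC}
0<K_S\cdot C=2L\cdot C-R\cdot C\le 2L\cdot C.
\end{equation}
If $L\cdot C\ge2$, then $L^2\ge2a$ and (i) holds.

3) We are left with the case $1=L\cdot C=aC^2+E\cdot C$, in which $C^2=0$ and $E\cdot C=1$. Now $K_S\cdot C$ is even, so \eqref{KC} forces $K_S\cdot C=2$ and $R\cdot C=0$. In particular the pencil has no base points and $C$ has genus $2$.

Write $E=G+V$, where $G$ is an irreducible curve with $G\cdot C=1$, and $V\ge0$ satisfies $V\cdot C=0$. Since $C$ is nef, $G$ is a component of neither $R$ nor $V$. Therefore
\begin{align*}
-2\le K_S\cdot G+G^2&=(2L-R)\cdot G+(L-aC-V)\cdot G\\
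&\le 3L\cdot G-a.
\end{align*}
It follows that
$$L^2\ge a+L\cdot G\ge a+\frac{a-2}{3}\ge\frac43n-2,$$
and (ii) holds.
\end{proof}

\section{\bf The Noether inequality}

\begin{thm}\label{pencil}
In the situation of \ref{setup}, assume that $d=1$. Then
$$K^3\ge\frac43p_g-2.$$
\end{thm}

\begin{proof}
Use the notation of \ref{fixed}, and recall that $a\ge p_g-1$. If $K^2\cdot F\ge2$, then $K^3\ge 2p_g-2$ by \eqref{easy}. If $K^2\cdot F=1$, then Lemma \ref{genus} applies with $C=\rho^*F$, and \eqref{key} yields $3L^2\ge a-2$. By \eqref{vol1},
$$K^3\ge a+\frac{a-2}{3}\ge\frac43p_g-2.$$
\end{proof}

\begin{setup}{\bf Proof of the main results.}\end{setup}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{setup} we may assume $p_g\ge4$. For $d=1$, Theorem \ref{pencil} gives a stronger bound than required. For $d\ge2$, \eqref{vol2} allows us to apply Theorem \ref{surf} to the pair attached to $M$, with $n\ge p_g-1\ge3$. Since $2n-4\ge\frac43n-2$ for $n\ge3$, both alternatives give
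$$K^3\ge L^2\ge\frac43(p_g-1)-2=\frac23(2p_g-5).$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{pencil} shows that $d\ge2$. Alternative (i) of Theorem \ref{surf} would give $K^3\ge2p_g-6\ge\frac43p_g-2$, so (ii) holds. The canonical map of $X$ is given on $S$ by a subsystem of $|L|$, hence contracts the genus $2$ curves of the pencil. As $M'$ is the preimage of a general hyperplane section of the canonical image, it follows that $d=2$ and that these curves are birational to general fibres of $f$.
\end{proof}

\begin{rem}
For canonical pencils of $(1,2)$-surfaces, the finer analysis in \cite[Theorem 4.1]{CCZ} gives $K^3\ge\frac75p_g-2$. Our argument does not recover the coefficient $\frac75$, which is not needed for Theorem \ref{main}. Nor does it cover the non-Gorenstein 3-folds treated in \cite{CCJ,CHJ}, since it relies on the integrality of intersection numbers.
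\end{rem}

\begin{question}
Can adjunction to a fixed component of $|K_X|$ also replace the study of $(1,2)$-surfaces when $X$ is not Gorenstein?
\end{question}

\end{document}
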